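\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
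\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fI}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hn}{\widehat{\mathfrak{n}}}

\title{On a purely inseparable analogue of the Abhyankar Conjecture in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a smooth affine variety over an algebraically closed field of positive characteristic. We ask whether the character group decides which finite local group schemes are quotients of Nori's fundamental group scheme $\pi^N(X)$, as Otabe proposed for curves. We prove that it does for group schemes of height one, in every dimension and characteristic. In height two it fails already for $X=\G_m^2$. Indeed, to every projective variety cut out by quadrics we attach a solvable group scheme, with character group $(\Z/p^2\Z)^{2}$, which occurs over $\G_m^2$ if and only if the variety contains a nondegenerate rational curve.
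\end{abstract}

\section{Introduction}

\subsection{Nori's fundamental group scheme}

Let $X$ be a smooth connected variety over an algebraically closed field $k$ of characteristic $p>0$. Nori's fundamental group scheme $\pi^N(X)$ \cite{no82} classifies pointed torsors over $X$ under finite $k$-group schemes. Its \'etale quotients are the Galois groups of \'etale coverings. Its local (that is, connected) quotients describe purely inseparable coverings. We write $\pi_A^{\loc}(X)$ for the set of isomorphism classes of finite local quotients of $\pi^N(X)$.

If $G\in\pi_A^{\loc}(X)$, then the character group $\X(G)=\Hom(G,\G_m)$ embeds into
\[
H^1(X,\mu_{p^\infty})=\varinjlim_n H^1_{\rm fppf}(X,\mu_{p^n}).
\]
For affine curves, Otabe \cite{ot18} asked whether this condition is sufficient. He proved that it is for nilpotent groups and for the Frobenius kernels of simply connected semisimple groups \cite{ot18}, and later for all solvable groups \cite{ot19}. Otabe, Tonini and Zhang \cite{otz} treated the non-abelian simple groups for $p>5$, using the classification of simple Lie algebras.

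\subsection{Main results}

We study the same question with no restriction on the dimension.

\begin{ques}\label{ques}
Let $X$ be a smooth affine variety of positive dimension and $G$ a finite local $k$-group scheme. Suppose that $\X(G)$ embeds into $H^1(X,\mu_{p^\infty})$. Is $G$ a quotient of $\pi^N(X)$?
\end{ques}

The answer is affirmative in height one and negative in height two.

\begin{thm}\label{thm:main}
(1) Let $X$ be a smooth affine variety of positive dimension and $G$ a finite $k$-group scheme of height one. Then $G\in\pi^{\loc}_A(X)$ if and only if $\X(G)$ embeds into $H^1(X,\mu_{p^\infty})$.\\
(2) Let $m\ge2$ and let $V\subset\PP^{m-1}_k$ be a closed subset cut out by quadrics. There is an explicit solvable local group scheme $G_V=N_V\rtimes\mu_{p^2}^{2}$ of height two, with $\X(G_V)=(\Z/p^2\Z)^{2}$, such that for every $d\ge 2$ the following are equivalent:
\begin{itemize}
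\item $G_V\in\pi_A^{\loc}(\G_m^d)$;
\item there is a morphism $\PP^1\to V$ whose image lies in no hyperplane of $\PP^{m-1}$.
\end{itemize}
\end{thm}

When $H^1(X,\mu_p)=0$, part (1) rests on the following solution of embedding problems over curves, in which $E$ need not be local.

\begin{thm}\label{thm:ep}
Let $U$ be a smooth affine curve, $E$ a finite $k$-group scheme, and $N\subset E$ a normal subgroup scheme of height one with $\X(N)=0$. If a surjection $\pi^N(U)\twoheadrightarrow E/N$ lifts to a homomorphism into $E$, then it lifts to a surjection onto $E$.
\end{thm}

\begin{rem}
(1) We have $H^1(\G_m^d,\mu_{p^\infty})=(\Q_p/\Z_p)^d$. So $G_V$ is a counterexample to Question \ref{ques} when $V$ is, for instance, an elliptic quartic in $\PP^3$. By \cite{ot19}, every $G_V$ occurs over $\PP^1\setminus\{0,1,\infty\}$, which has the same $H^1(-,\mu_{p^\infty})$ as $\G_m^2$.\\
(2) Every projective variety is cut out by quadrics after a Veronese embedding. Thus any description of $\pi_A^{\loc}(\G_m^2)$, even for solvable groups of height two, has to account for rational curves on arbitrary projective varieties.\\
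(3) Theorem \ref{thm:main}(1) applies to all restricted Lie algebras. It contains the main theorem of \cite{otz} and extends it to $p\le5$. No classification is used.\\
(4) We do not settle Otabe's question for curves in height greater than one.
\end{rem}

Section \ref{sec:prelim} describes torsors by connections. Section \ref{sec:analogue} proves Theorem \ref{thm:main}(1) when $H^1(X,\mu_p)\neq0$. Section \ref{sec:tori} proves Theorem \ref{thm:main}(2); its proof uses only Section \ref{sec:prelim}. Sections \ref{sec:local} and \ref{sec:global} prove Theorem \ref{thm:ep} and complete Theorem \ref{thm:main}(1).

\subsection{The Abhyankar Conjecture}

Abhyankar \cite{ab57} expected that a finite group occurs over an affine variety as soon as its maximal prime-to-$p$ quotient does. Raynaud \cite{ra94} and Harbater \cite{ha94} proved this for curves. Pop \cite{po95} solved embedding problems with quasi-$p$ kernel, and Theorem \ref{thm:ep} is a counterpart of his result.

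In higher dimension Abhyankar considered complements of hyperplanes in general position, such as $\G_m^d\subset\PP^d$. Harbater and van der Put \cite{hp02}, with an appendix by Guralnick, disproved the conjecture in this setting; see \cite{hops} for a survey. Their obstruction is that the prime-to-$p$ quotient has to be covered by a suitable abelian subgroup. The obstruction in Theorem \ref{thm:main}(2) is of a different kind, since $G_V\to\mu_{p^2}^2$ splits.

\begin{rem}
Section \ref{sec:analogue} applies, in families, the toral switching of Winter \cite{wi69} and Premet \cite{pr86}. The passage there from several parameters to one is in the spirit of the Bertini type theorem of \cite{ot18}, and torsors attached to nilpotent elements are also used in \cite{otz}. The smoothness argument in Proposition \ref{prop:local} is the one for schemes of tori \cite{fv01}. Section \ref{sec:global} is modelled on formal patching \cite{ha94}: we deform a torsor, keep its pole at infinity bounded, and specialize.
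\end{rem}

\begin{nota}
The field $k$ is algebraically closed of characteristic $p>0$. Varieties are smooth and connected, and carry a base point. We put $X'=X^{(-1)}$ and write $F:X'\to X$ for the relative Frobenius, so that $\cO_X=\cO_{X'}^p$.

Lie algebras are finite dimensional. Group schemes of height one are equivalent to restricted Lie algebras \cite[II, \S7]{dg70}. Restricted subalgebras, ideals and homomorphisms are called $p$-subalgebras, $p$-ideals and $p$-homomorphisms. We write $\langle x\rangle$ for the $p$-subalgebra generated by $x$. An element is \textit{toral} if $x^{[p]}=x$, and \textit{nilpotent} if some $x^{[p]^n}$ vanishes. A restricted Lie algebra is a \textit{torus} if it is commutative and has a toral basis over a finite separable extension. For Jacobson's formula, Jordan decomposition and maximal tori we refer to \cite[Chapter 2]{sf88}.
\end{nota}

\section{Fundamental group scheme}\label{sec:prelim}

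\subsection{Monodromy groups}

Let $E$ be a finite $k$-group scheme. Pointed $E$-torsors $P\to X$ correspond to homomorphisms $\pi^N(X)\to E$. We call the image the \textit{monodromy group} of $P$, and we call $P$ \textit{saturated} if this group is $E$. The monodromy group is the smallest subgroup scheme $H$ to which $P$ has a pointed reduction. A pointed reduction to a given $H$ is unique, because it is a pointed section of $P/H$, which is radicial over a finite \'etale $X$-scheme, and $X$ is reduced and connected.

\subsection{Torsors and connections}

Let $N\subset E$ be normal of height one, let $\fn=\Lie N$, and let $\fn_P=P\times^E\fn$. The torsor $F^*P$ has a canonical connection $\nabla$. Borrowing a term from \cite{mo99}, we call
\[
\omega\in H^0(X',F^*\fn_P\otimes\Omega^1_{X'})
\]
\textit{dormant} if $\nabla+\omega$ has zero curvature and zero $p$-curvature. In that case Cartier descent \cite[Theorem 5.1]{ka70}, applied to $\cO_{F^*P}$ with its multiplication and coaction, gives an $E$-torsor $P_\omega$ with $F^*P_\omega=F^*P$ and $P_\omega/N=P/N$.

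Let $\cC$ be the Cartier operator on closed forms, so that $(\cC\gamma)(v)^p=\gamma(v^p)-v^{p-1}(\gamma(v))$ for a vector field $v$. Suppose that $\omega=\sum g_i\gamma_i$, where the $g_i$ are commuting sections of $\fn_P$ and the $\gamma_i$ are closed. Then the curvature vanishes, and by Jacobson's formula the $p$-curvature is
\begin{equation}\label{eq:pcurv}
v\longmapsto\sum_i\Bigl(\gamma_i(v)^pg_i^{[p]}-(\cC\gamma_i)(v)^pg_i\Bigr).
\end{equation}
Recall also that $H^1(X,\mu_p)$ is the group of closed forms $\gamma$ on $X'$ with $\cC\gamma=\gamma$.

\begin{lem}\label{lem:mono}
(1) Every pointed $E$-torsor $Q$ with $Q/N\simeq P/N$ is of the form $P_\omega$.\\
(2) Let $H\subset E$ contain the monodromy group of $P$, and put $\fh=\Lie(H\cap N)$. The monodromy group of $P_\omega$ lies in $H$ if and only if $\omega$ takes values in $F^*\fh_P$.\\
(3) If $\omega$ vanishes at the base point to a sufficiently high order, depending only on $P$, then the monodromy group of $P_\omega$ contains that of $P$.
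\end{lem}

\begin{proof}
(1) The isomorphisms $Q\to P$ over the given one form a torsor under a twisted form of $N$. The Frobenius pullback of a torsor is its pushout along the Frobenius homomorphism, and this homomorphism is trivial in height one. So $F^*Q\simeq F^*P$, and the two canonical connections differ by a dormant $\omega$.

(2) Let $P_H$ be the pointed reduction of $P$. By uniqueness, any pointed reduction of $P_\omega$ to $H$ pulls back to $F^*P_H$. Hence one exists exactly when $\nabla+\omega$ is tangent to $F^*P_H$.

(3) Choose a finite flat pointed morphism $Y\to X'$, with $Y$ smooth and connected, which trivializes $F^*P$. An \'etale covering followed by a power of Frobenius will do. The pointed trivialization gives descent cocycles $g_0,g_\omega:Y\times_XY\to E$ for $P$ and $P_\omega$. Each monodromy group is the smallest subgroup scheme through which its cocycle factors. Let $X_n$ be the $n$-th infinitesimal neighbourhood of the base point. Since $\dim k[E]<\infty$, there is an $n$ such that $g_0^*f=0$ whenever $g_0^*f$ vanishes over $X_n$. If $\omega$ vanishes over $X_n$, then $g_\omega=g_0$ over $X_n$. Thus $g_\omega^*f=0$ implies $g_0^*f=0$.
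\end{proof}

In particular, let $G$ have height one and let $\fg=\Lie G$. Then $G\in\pi^{\loc}_A(X)$ if and only if some dormant $\omega\in\fg\otimes H^0(X',\Omega^1)$ takes values in no proper $p$-subalgebra of $\fg$.

\section{A purely inseparable analogue in arbitrary dimension}\label{sec:analogue}

\subsection{The necessary condition}

A character of a finite local group scheme factors through some $\mu_{p^n}$, and $\Hom(\pi^N(X),\mu_{p^n})=H^1(X,\mu_{p^n})$. Hence a surjection $\pi^N(X)\twoheadrightarrow G$ induces an injection $\X(G)\hookrightarrow H^1(X,\mu_{p^\infty})$, as observed in \cite{ot18}.

If $G$ has height one, then $\X(G)$ is an $\F_p$-vector space, whose dimension is that of the largest quotient of $\Lie G$ which is a torus. The condition then reads
\begin{equation}\label{eq:nec}
\dim_{\F_p}\X(G)\le\dim_{\F_p}H^1(X,\mu_p).
\end{equation}

\subsection{Height one case with $H^1(X,\mu_p)\neq0$}

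By a \textit{perfect polynomial ring} we mean a ring $B=k[a_1^{1/p^\infty},\dots,a_n^{1/p^\infty}]$.

\begin{prop}\label{prop:family}
Let $\fg$ be a restricted Lie algebra over $k$, and let $\fg/\fj$ be its largest quotient which is a torus. Let $r\ge\max(1,\dim\fg/\fj)$. Then there are a perfect polynomial ring $B$ and pairwise commuting elements $H_1,\dots,H_r,\theta\in\fg\otimes B$, with the $H_i$ toral and $\theta$ nilpotent, such that for no proper $p$-subalgebra $\fh\subset\fg$ do they all lie in $\fh\otimes B$.
\end{prop}

\begin{proof}
Fix a torus $\ft\subset\fg$ of maximal dimension. A \textit{family} is a $p$-homomorphism $\phi:\ft\otimes B\to\fg\otimes B$, over some perfect polynomial ring $B$, which is the inclusion at $a=0$. The closure $Z$ of its image in $\Hom_k(\ft,\fg)$ is irreducible. Choose $\phi$ with $\dim Z$ maximal, and let $L$ be the fraction field of $B$.

The maximal dimension of a torus does not change under extensions of $k$. So $\phi(\ft_L)$ is a maximal torus, even over $\overline L$, and every element of its centralizer $\fc$ has a $[p]$-power in it. Write $\fg_L=\fc\oplus\bigoplus_{\alpha\ne0}\fg_\alpha$. The roots $\alpha\in\ft^*$ take values in $\F_p$ on toral elements.

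For every $p$-ideal $\fI\subset\fg$ we have
\begin{equation}\label{eq:ideal}
\phi^{-1}(\fI_L)=(\ft\cap\fI)_L.
\end{equation}
Indeed, a toral element $h\in(\fg/\fI)\otimes B$ vanishing at $a=0$ is zero, since $h=h^{[p]^n}$ for all $n$. This gives one inclusion, and specialization to $a=0$ gives the other.

\smallskip
\textit{Step 1: switching.} Let $0\neq x\in\fg_\alpha$ with $\alpha\ne0$. Then $x^{[p]}\in\fc$. The pairs $(u,c)\in\langle x\rangle\times\G_a$ with
\[
u-u^{[p]}=cx
\]
form a unipotent group which is \'etale over the $c$-line. As $L$ is perfect, its identity component is $\G_a$. Parametrize this component by a variable $b$, scaled so that all coefficients lie in $B$. Then $c\ne0$. Put
\[
\phi'(h)=\phi(h)+\alpha(h)u.
\]
We have $[\phi(h),u]=\alpha(h)cx$, so the elements $\phi'(h)$ commute. For toral $h$, Jacobson's formula gives
\[
\phi'(h)^{[p]}=\phi(h)+\alpha(h)(u^{[p]}+cx)=\phi'(h).
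\]
Hence $\phi'$ is a family which specializes to $\phi$ at $b=0$. By maximality, $\phi'$ is again a generic point of $Z$.

\smallskip
\textit{Step 2: the generated subalgebra.} Let $h_1,\dots,h_r\in\ft$ be toral. Let $\fh\subset\fg$ be the smallest $p$-subalgebra such that $\fh_{\overline L}$ contains the $\phi(h_i)$ and all nilpotent elements of $\fc_{\overline L}$. We call these elements the \textit{generators}. The algebra $\fh$ depends only on the generic point of $Z$, so $\phi'$ defines the same $\fh$.

Suppose that $\alpha(h_i)\neq0$. After extension of scalars, $\fh$ contains $\phi'(h_i)-\phi(h_i)$, hence $u$, hence $[\phi(h_i),u]$, and hence $x$. The root spaces $\fg_\alpha$ with some $\alpha(h_i)\ne0$ generate a subalgebra which is normalized by the common centralizer of the $\phi(h_i)$, and is therefore an ideal. Consequently:
\begin{equation}\label{eq:core}
\text{the largest ideal of $\fg$ inside $\fh$ contains, over $L$, all these $\fg_\alpha$.}
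\end{equation}
This largest ideal is a $p$-ideal.

\smallskip
\textit{Step 3: choice of the $h_i$.} The torus $\ft$ maps onto $\fg/\fj$, so we can start with $h_i$ whose images span $\fg/\fj$. Take a maximal chain of $p$-ideals $\fg=\fg^0\supsetneq\fg^1\supsetneq\cdots\supsetneq0$. Suppose that $\fh+\fg^j=\fg$. We will add to $h_1$ a toral element of $\ft\cap\fg^j\cap\fj$ so as to obtain $\fh+\fg^{j+1}=\fg$. By (\ref{eq:ideal}), such a change does not affect $\fh+\fg^j$. Let bars denote images modulo $\fg^{j+1}$, and put $\fn=\fg^j/\fg^{j+1}$.

Suppose first that $\fn$ is not commutative. By minimality it is not nilpotent, and $\fI=\fg^j\cap\fj$ maps onto it. Each element of $\fI_L\cap\fc$ or of $\fI_L\cap\fg_\alpha$ has a $[p]$-power in $\phi((\ft\cap\fI)_L)$. If this torus acted trivially on $\fn_L$, then Jacobson's form of Engel's theorem \cite[\S1.3]{sf88} would make $\fn$ nilpotent. So $\phi(h)$ acts nontrivially on $\fn_L$ for some toral $h\in\ft\cap\fI$. Replacing $h_1$ by $h_1+h$ if necessary, we may assume that $\phi(h_1)$ does too. By (\ref{eq:core}), $\overline\fh$ contains a $p$-ideal meeting $\fn$ nontrivially. Hence it contains $\fn$.

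Suppose next that $\fn$ is commutative. The $[p]$-th powers of its elements are central in $\overline\fg$, so either $\fn$ is a central torus or $\fn^{[p]}=0$. Also $\overline\fh\cap\fn$ is a $p$-ideal of $\overline\fg=\overline\fh+\fn$. It remains to exclude $\overline\fh\cap\fn=0$, so assume this equality.

If $\fn$ is a central torus, then the projection $\fg\to\fn$ along $\overline\fh$ kills all the $h_i$. This contradicts their choice.

If $\fn^{[p]}=0$, then the elements of $\fn_L$ of weight zero are images of generators, so they vanish. Let $x\in\fg^j_L\cap\fg_\alpha$ with $\alpha\ne0$. In Step 1 we have $\overline u=c\overline x$. Thus $\overline{\phi'}$ is obtained from $\overline\phi$ by the restricted automorphism $1-c\ad\overline x$, which carries the images of generators for $\phi$ to images of generators for $\phi'$. For every generator $g$, the element $c[\overline x,\overline g]$ therefore lies in the scalar extension of $\overline\fh\cap\fn=0$. So $\overline\fh$ centralizes $\fn$. Then $\fn$ is central, hence of weight zero, which is a contradiction.

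By induction we reach $\fh=\fg$.

\smallskip
\textit{Step 4.} Put $H_i=\phi(h_i)$. Let $y=\sum b_\nu y_\nu$, where $(y_\nu)$ is a basis of $\fc$ and the $b_\nu$ are new variables. For large $n$, the semisimple part of $y$ is the unique $[p]^n$-th root of $y^{[p]^n}$ in the torus. So the nilpotent part of $y$ has coefficients in $L[b^{1/p^\infty}]$, and it specializes to every nilpotent element of $\fc_{\overline L}$. Let $\theta$ be this nilpotent part, multiplied by a common denominator from $B$.
\end{proof}

\begin{cor}\label{cor:positive}
Let $X$ be affine with $H^1(X,\mu_p)\ne0$. Every $G$ of height one satisfying (\ref{eq:nec}) belongs to $\pi_A^{\loc}(X)$.
\end{cor}

\begin{proof}
Let $r=\max(1,\dim\X(G))$. Choose closed forms $\gamma_1,\dots,\gamma_r$ on $X'$ which are fixed by $\cC$ and linearly independent over $\F_p$, hence over $k$. Choose $f\in\cO(X')$ with $df\neq0$. Take $H_i$ and $\theta$ as in Proposition \ref{prop:family}, with $\theta^{[p]^e}=0$.

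The forms $\gamma_i$ and $f^{p^j-1}df$ $(0\le j<e)$ are linearly independent over $k$, since $\cC$ is bijective on the span of the former and nilpotent on the span of the latter. They remain independent over $k(X')^q$ for a large power $q$ of $p$. Indeed, the $k(X')$-span of their relations over $k(X')^q$ decreases with $q$. Once it is stable, its reduced echelon basis has entries in $\bigcap_qk(X')^q=k$, so it is zero.

The $H_i$ and $\theta$ are polynomials in finitely many roots $a_\nu^{1/q_0}$. Substitute $a_\nu^{1/q_0}=f^{qn_\nu}$, with the $n_\nu$ chosen so that the monomials which occur remain distinct. Put
\[
\omega=\sum_{i=1}^rH_i\gamma_i+\sum_{j=0}^{e-1}\theta^{[p]^j}f^{p^j-1}df .
\]
This form is dormant by (\ref{eq:pcurv}). Suppose that it takes values in a $p$-subalgebra $\fh$. By the independence just proved, so do the $H_i$ and $\theta$. Hence $\fh=\Lie G$.
\end{proof}

\section{Main results}

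\subsection{Torsors over tori and rational curves}\label{sec:tori}

We construct $G_V$. Let $T=\mu_{p^2}^2$. Since $\F_p^2$ contains $p+1$ lines, we can choose $\alpha_1,\dots,\alpha_p\in\X(T)$ which are pairwise linearly independent modulo $p$. Put $W_1=W_2=k^m$, and $W_i=k$ for $3\le i\le p$.

Let $W_{12}$ be the dual of the space of bilinear forms $B$ on $k^m$ such that $B(a,a)$ vanishes on $V$. For the other pairs $i<j$, put $W_{ij}=W_i\otimes W_j$. There are tautological pairings
\[
[\ ,\ ]:W_i\times W_j\to W_{ij},
\]
whose images span the $W_{ij}$. Over any extension field of $k$, nonzero vectors $a$ and $b$ satisfy $[a,b]=0$ exactly when $(i,j)=(1,2)$ and $a,b$ represent the same point of $V$.

Give $W_i$ the weight $\alpha_i$ and $W_{ij}$ the weight $\alpha_i+\alpha_j$. Let $(e_\nu)$ be a union of bases of all these spaces, and let $\alpha_\nu$ be the weight of $e_\nu$. Let $\fn$ be the Lie algebra with basis $e_\nu,e'_\nu,z_\nu$ whose only nonzero brackets come from the pairings above. We have $(\ad y)^2=0$ for all $y\in\fn$. By Jacobson's theorem there is therefore a restricted structure with
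\[
e_\nu^{[p]}=e'_\nu,\qquad {e'_\nu}^{[p]}=z_\nu,\qquad z_\nu^{[p]}=z_\nu .
\]
The group $T$ acts on $\fn$, with weights $\alpha_\nu$, $p\alpha_\nu$, $0$ on $e_\nu$, $e'_\nu$, $z_\nu$. Let $N_V$ be the group scheme of height one with Lie algebra $\fn$, and put
\[
G_V=N_V\rtimes T.
\]
This group is solvable of height two. The differential of a character of $G_V$ kills the $e_\nu$, because their weights are nonzero. They generate $\fn$, so $\X(G_V)=\X(T)$.

Let $X=\G_m^d$. Write $\cO(X')=k[M]$ and $\cO(X)=k[pM]$, where $M=\Z^d$, and denote the monomials by $x^n$. We identify $M\otimes k$ with the space of invariant forms by $n\mapsto dx^n/x^n$. A form $\gamma=\sum_nx^n\gamma_n$, with $\gamma_n\in M\otimes k$, is closed if and only if $\gamma_n\in kn$ for all $n\notin pM$. In that case $(\cC\gamma)_n=\gamma_{pn}^{1/p}$, where the root is taken on the factor $k$.

\begin{lem}\label{lem:parallel}
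Let $\chi\in M\setminus pM$. Let $\beta$ and $\gamma$ be closed forms on $X'$ with $\cC\beta-\beta=x^{-\chi}\gamma$. Then $\cC\gamma\in k[M]\cdot\chi$.
\end{lem}

\begin{proof}
The hypothesis says that $\beta_{pn}^{1/p}-\beta_n=\gamma_{n+\chi}$ for all $n$. Fix $n\equiv-\chi\pmod{pM}$, and compute in $(M\otimes k)/k\chi$. For $j\ge1$, closedness gives $\gamma_{p^jn+\chi}\equiv0$, so $\beta_{p^{j+1}n}^{1/p}\equiv\beta_{p^jn}$. As $\beta$ has finite support and $n\ne0$, we get $\beta_{pn}\equiv0$. Closedness also gives $\beta_n\equiv0$. Hence $\gamma_{n+\chi}\equiv0$. Finally, $n+\chi$ runs through $pM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Consider a saturated $T$-torsor over $X$, and let $P$ be the induced $G_V$-torsor. The line bundle attached to $\alpha_i$ has a generator $\epsilon_i$ with $\epsilon_i^{p^2}=x^{-p\chi_i}$ for some $\chi_i\in M$. Saturatedness means that the resulting map $\X(T)\to M/p^2M$ is injective. So the $\chi_i$ are pairwise linearly independent modulo $p$.

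For $e_\nu\in W_i$ put $(\epsilon_\nu,\chi_\nu)=(\epsilon_i,\chi_i)$, and for $e_\nu\in W_{ij}$ put $(\epsilon_\nu,\chi_\nu)=(\epsilon_i\epsilon_j,\chi_i+\chi_j)$. No $\chi_\nu$ lies in $pM$. A form with values in $F^*\fn_P$ can be written as
\[
\omega=\sum_\nu\bigl(\eta_\nu\,\epsilon_\nu e_\nu+\gamma_\nu\,\epsilon_\nu^pe'_\nu+\beta_\nu\,z_\nu\bigr).
\]
We collect the $\eta_\nu$ into forms $\eta_i$ and $\eta_{ij}$ with values in $W_i$ and $W_{ij}$. The curvature vanishes if and only if the $\eta_i,\gamma_\nu,\beta_\nu$ are closed and
\begin{equation}\label{eq:flat}
d\eta_{ij}+[\eta_i\wedge\eta_j]=0\qquad(i<j).
\end{equation}
The commutator terms in Jacobson's formula lie in the $W_{ij}$. So the other components of the $p$-curvature are computed as in (\ref{eq:pcurv}). They vanish if and only if
\begin{equation}\label{eq:cartier}
\cC\eta_i=0,\qquad\cC\gamma_\nu=\eta_\nu,\qquad\cC\beta_\nu-\beta_\nu=x^{-\chi_\nu}\gamma_\nu .
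\end{equation}

\smallskip
\textit{From a torsor to a curve.} By Lemma \ref{lem:mono}(1), a saturated $G_V$-torsor has the form $P_\omega$ with $P$ as above. Lemma \ref{lem:parallel} and (\ref{eq:cartier}) give
\[
\eta_i=g_i\cdot\chi_i,\qquad\eta_{ij}=g_{ij}\cdot(\chi_i+\chi_j),
\]
where the $g_i$ and $g_{ij}$ are vectors of Laurent polynomials. Since $\eta_i$ is closed and $\cC\eta_i=0$, we have
\[
g_i=\sum_{c=1}^{p-1}g_{i,c}\,x^{c\chi_i},\qquad g_{i,c}\in W_i\otimes k[pM].
\]
The form $d\eta_{ij}$ has no term with exponent congruent to $c(\chi_i+\chi_j)$ modulo $pM$. Taking these terms in (\ref{eq:flat}), we find
\begin{equation}\label{eq:bilinear}
[g_{i,c},g_{j,c}]=0\qquad(i<j,\ 1\le c\le p-1).
\end{equation}

No nonzero linear form on $W_i$ kills $g_i$. Otherwise, extend such a form by zero on the remaining basis vectors. Its kernel would be a proper $T$-stable $p$-subalgebra of $\fn$ in which $\omega$ takes values, contrary to Lemma \ref{lem:mono}(2).

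In particular, the subsets $S_i=\{c\,|\,g_{i,c}\ne0\}$ of $\{1,\dots,p-1\}$ are nonempty. By (\ref{eq:bilinear}), the $p-1$ sets $S_1\cup S_2,S_3,\dots,S_p$ are pairwise disjoint. Hence $S_1=S_2=\{c\}$ for a single $c$. By (\ref{eq:bilinear}) again, $g_{1,c}$ defines a rational map from $X$ to $V$, and its coordinates are linearly independent over $k$. Restrict it to a one-parameter subgroup on which the monomials that occur remain distinct. This gives the required morphism $\PP^1\to V$.

\smallskip
\textit{From a curve to a torsor.} Let $f\in k[t]^m$ define a morphism $\PP^1\to V$ and have linearly independent coordinates. Take for $t$ a nonconstant monomial in $k[pM]$. Choose the $T$-torsor so that the $\chi_i\in\Z^2\subset M$ lift the $\alpha_i$. Put $c_1=c_2=1$, and $c_i=i-1$ for $i\ge3$. Define
\begin{gather*}
g_1=f(t)x^{\chi_1},\qquad g_2=f(t)x^{\chi_2},\qquad g_i=x^{c_i\chi_i}\quad(i\ge3),\\
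\eta_i=g_i\cdot\chi_i,\qquad\eta_{12}=0,\qquad\eta_{ij}=\frac{[g_i,g_j]}{c_j-c_i}\cdot(\chi_i+\chi_j)\quad(j\ge3).
\end{gather*}
Writing $\eta_\nu=g_\nu\cdot\chi_\nu$, put $\gamma_\nu=g_\nu^p\cdot\chi_\nu$ and $\beta_\nu=-x^{-\chi_\nu}\gamma_\nu$. The form $\beta_\nu$ is exact. So $\omega$ is flat and satisfies (\ref{eq:cartier}).

On an invariant vector field, the $W_{ij}$-component of the $p$-curvature is a constant multiple of $[g_i,g_j]$. It is killed by $d$, because the $p$-curvature is horizontal and here takes central values. No exponent of $[g_i,g_j]$ lies in $pM$, so this component vanishes. Thus $\omega$ is dormant.

Let $H$ be the monodromy group of $P_\omega$, and let $\fh=\Lie(H\cap N_V)$. The group $H$ maps onto $T$. So the image of $\fh$ in any commutative $T$-equivariant quotient of $\fn$ is $T$-stable.

Suppose that $\fh$ does not map onto the quotient $\bigoplus W_i$. Then some nonzero linear form $\lambda$ on some $W_i$ kills $\fh$. It defines a homomorphism $G_V\to\G_a\rtimes T$, under which $H$ maps onto the graph of a cocycle $T\to\G_a$ with values in the Frobenius kernel. As $T$ is linearly reductive, this cocycle is $b(\alpha_i-1)$ for some $b\in k$. Its $p$-th power vanishes and $\alpha_i$ has order $p^2$, so $b=0$. Lemma \ref{lem:mono}(2) now gives $\lambda(g_i)=0$, which is false.

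So $\fh$ maps onto $\bigoplus W_i$, and therefore contains the $p$-ideal generated by the $W_{ij}$. Modulo this ideal, $\fh$ is $T$-stable and $W_i$ is the whole weight space of $\alpha_i$. Hence $\fh$ contains every $W_i$. It follows that $\fh=\fn$ and $H=G_V$.
\end{proof}

\subsection{Dormant connections near a point at infinity}\label{sec:local}

Let $K$ be the function field of a smooth projective curve, and let $t\in K$ be a uniformizer at a point $\infty$. Put
\[
\partial=d/dt,\qquad K_0=K^p,\qquad\hK=k((t)),\qquad\hK_0=k((t^p)).
\]
For a $k$-algebra $R$ we write $R((t))=R[[t]][1/t]$. A \textit{lattice} in a $\hK_0$-vector space is a $k[[t^p]]$-lattice. For a vector space $W$ over $K_0$ or $\hK_0$, put $W^{\ex}=\bigoplus_{i=0}^{p-2}t^iW$. Let $\pr$ be the projection of $\bigoplus_{i=0}^{p-1}t^iW$ onto $W^{\ex}$.

Let $\fn$ be a restricted Lie algebra over $K_0$, and put $\hn=\fn\otimes_{K_0}\hK_0$. For $A\in\fn_K=\fn^{\ex}\oplus t^{p-1}\fn$, the $p$-curvature of $A\,dt$ is
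\[
\Psi(A)=(\partial+A)^{[p]}=\partial^{p-1}A+(\text{terms of degree at least two}).
\]
This is a polynomial map over $K_0$. Let $\Theta(A)\in\fn$ be the $t^0$-component of its terms of degree at least two.

\begin{lem}\label{lem:formal}
Let $I$ be a nilpotent ideal in a $K_0$-algebra, and let $a\in\fn^{\ex}\otimes I$. There is a unique $b\in\fn\otimes I$ with $\Psi(a+t^{p-1}b)=0$. It is obtained by iterating $b\mapsto\Theta(a+t^{p-1}b)$, starting from $b=0$.
\end{lem}

\begin{proof}
Put $A=a+t^{p-1}b$. The $t^0$-component of $\Psi(A)$ is $\Theta(A)-b$, and the iteration produces its unique zero. We also have $\partial\Psi(A)=-[A,\Psi(A)]$. So if the $t^0$-component vanishes and $\Psi(A)\equiv0$ modulo $I^n$, then $\Psi(A)\equiv0$ modulo $I^{n+1}$.
\end{proof}

The poles of such formal solutions grow without bound in general. We will cut them off inside commutative subalgebras of the following kind. Let $\ft$ be a torus over $K_0$ or $\hK_0$, let $l\ge1$, and let $m\in\ft$. Define $\fa_m$ to be the commutative restricted Lie algebra obtained from $\ft$ by adjoining basis vectors $x_0,\dots,x_{l-1}$ with
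\[
x_i^{[p]}=x_{i+1}\quad(i<l-1),\qquad x_{l-1}^{[p]}=m .
\]
If $x\notin\langle x^{[p]}\rangle$, then $\langle x\rangle$ has this form, with $x_0=x$ and $\ft=\langle m\rangle$. We also allow $m\in\ft\otimes R((t^p))$.

Work over $K$, or over $R((t))$ with $R$ perfect. Then $m=s^{[p]}$ for a unique $s$ in the scalar extension of $\ft$. Define $\cC$ on functions by $(\cC f)^p=-\partial^{p-1}f$, and on $\ft$-valued functions by $(\cC g)^{[p]}=-\partial^{p-1}g$. In both cases $\cC(c^pg)=c\,\cC(g)$.

\begin{lem}\label{lem:xi}
Let $r\ge l$, and let $\zeta$ be a function with $\cC^l\zeta=0$. Then
\[
\xi_r(\zeta)=\sum_{i=0}^{l-1}\cC^{l-1-i}(\zeta)\,x_i-\sum_{i=0}^{r-1}\cC^i(\zeta s)
\]
satisfies $\Psi(\xi_r(\zeta))=\cC^r(\zeta s)^{[p]}$. Replacing $\zeta$ by $c^{p^r}\zeta$ multiplies each term of $\xi_r(\zeta)$ by a positive power of $c$.
\end{lem}

\begin{proof}
On $\fa_m$ the map $\Psi$ is additive. We have $\Psi(fx_i)=f^px_i^{[p]}-(\cC f)^px_i$, and $\Psi(g)=(g-\cC g)^{[p]}$ for $\ft$-valued $g$. So the two sums contribute $(\zeta s)^{[p]}$ and $(\zeta s-\cC^r(\zeta s))^{[p]}$. The last assertion follows from $\cC(c^pg)=c\,\cC(g)$.
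\end{proof}

Now let $\ft$ be defined over $\hK_0$, let $\sigma$ be a variable, and let $m\in\ft\otimes k[[\sigma]]((t^p))$. Put
\[
v_{r,j}(m)=\cC^r(t^js)\qquad(r\ge l,\ j\in\Z,\ j\not\equiv-1\bmod p^l).
\]
For these $j$ we have $\cC^l(t^j)=0$. Let $\Lambda=\bigcup_nk[[\sigma^{1/p^n}]]((t))$, and let $\Omega$ be the field of Laurent series in $t$ over the perfect closure of $k((\sigma))$. We call $m$ \textit{nonsplit} if the $v_{r,j}(m)$ span $\ft\otimes\Omega$. This amounts to the nonvanishing of some determinant. So it persists when $m$ is changed by a multiple of a sufficiently high power of $t$.

\begin{lem}\label{lem:nonsplit}
(1) Suppose that $m_0\in\ft$ generates $\ft$. Let $u\in1+\sigma k[[\sigma,t]]$ with $\partial u\ne0$. Then $u^{p^l}m_0$ is nonsplit.\\
(2) If $m$ is nonsplit, then the $\Lambda$-span of the $v_{r,j}(m)$ contains $\sigma^{M_0}(\ft\otimes\Lambda)$ for some $M_0$.
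\end{lem}

\begin{proof}
We have $\cC(c^pt^iv_{r,j})=c\,v_{r+1,j+ip^r}$. So the span of the $v_{r,j}$ is $\cC$-stable, over $\Lambda$ and over any finite separable extension of $\Omega$.

(1) Let $K_1/\hK$ be a finite separable extension over which $\ft$ has a toral basis, and put $\Omega_1=\Omega K_1$. In this basis $\cC$ acts coordinatewise. Suppose that the $\Omega_1$-span $W$ is proper. Take a nonzero linear form $\lambda=(\lambda_i)$ killing $W$, with minimal support and with one coordinate equal to $1$. Put $\lambda'=(\lambda_i^p)$. For $w\in W$ and all $c$ we have $\cC(c\lambda'(w))=\lambda(\cC(cw))=0$. So $\lambda'$ kills $W$, and $\lambda'=\lambda$ by minimality.

Thus $\lambda$ commutes with $[p]$ and with $\cC$. We get $\cC^l(t^j\lambda(s))=0$ for all $j\not\equiv-1\bmod p^l$, which says that $\lambda(s)\in\Omega_1^{p^l}$. Now $s=u^{p^{l-1}}s_0$, where $s_0^{[p]}=m_0$. The element $\lambda(s_0)\in K_1$ is nonzero, because $m_0$ generates $\ft$. It follows that $\lambda(s_0)=c^{p^{l-1}}$ for some $c\neq0$ with $uc\in\Omega_1^p$.

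In both $K_1$ and $\Omega_1$ the $p$-th powers form the kernel of $\partial$, so $c\in K_1$. Hence $\partial u/u=-\partial c/c$ is algebraic over $\hK$. This is impossible for a nonzero element of $\sigma\hK[[\sigma]]$.

(2) The span contains $\delta(\ft\otimes\Lambda)$ for some $\delta\ne0$. By Weierstrass preparation we may take $\delta=\sigma^{M_0}\delta_1$, where $\delta_1$ is a monic polynomial in $t$, of degree $e$ say. For $p^n>e$ and $y\in\ft$, the span then contains
\[
\cC^n\bigl(t^{p^n-1-e}\,\delta\,y^{[p]^n}\bigr)=\sigma^{M_0/p^n}y .\qedhere
\]
\end{proof}

The next lemma supplies a toral element in an arbitrary twisted form.

\begin{lem}\label{lem:toral}
Let $\fg\ne0$ be a restricted Lie algebra over $\hK_0$ with no nonzero solvable ideal. Then $\fg$ has a nonzero toral element.
\end{lem}

\begin{proof}
Put $\varpi=t^p$. Call a lattice an \textit{order} if it is closed under the bracket. Orders exist. Suppose that there is an infinite strictly increasing chain of orders, with union $\cL_\infty$. Then $\cL_\infty$ is unbounded, so by completeness the subspace $D=\bigcap_n\varpi^n\cL_\infty$ is nonzero. It is an ideal, because $\cL_\infty$ spans $\fg$. For $y\in\cL_\infty$ the eigenvalues of $\ad y$ are integral, so $\ad y$ is nilpotent for $y\in D$. By Engel's theorem $D$ is nilpotent, which is a contradiction.

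Hence there is a maximal order $\cL$. The centre of $\fg$ is zero, so $\{y\,|\,[y,\cL]\subset\cL\}$ is an order, and it must equal $\cL$. Therefore $\cL$ is closed under $[p]$, and $\cL/\varpi\cL$ has zero centre. By Engel's theorem, $\cL/\varpi\cL$ has an element which is not nilpotent, and hence has a nonzero toral element. If $y\in\cL$ lifts it, then $y^{[p]^n}$ converges to a nonzero toral element of $\fg$.
\end{proof}

If $\Psi(A)=0$, we put $\fn_A=\Ker(\partial+\ad A)$. By Cartier descent this is a twisted form of $\fn$, and its formation commutes with base change.

\begin{prop}\label{prop:local}
Suppose that $\fn$ is generated, as a restricted Lie algebra, by a Lie subalgebra $\fs=[\fs,\fs]\ne0$ with a unique maximal ideal $\fm$. Then there are a $p$-subalgebra $\fa=\fa_{m_0}\subset\hn$ and convergent power series $A(z)$, $m(z,w)$, $\iota(z,w)$ over $\hK_0$, in variables $z\in\hn^{\ex}$ and $w\in\hK_0^b$, with the following properties.
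\begin{itemize}
\item[(a)] The space $\fa$ lies in no hyperplane defined over $K_0$.
\item[(b)] We have $\Psi(A(z))=0$ and $\pr A(z)=z$, and $\iota(z,w):\fa_{m(z,w)}\to\fn_{A(z)}$ is a $p$-homomorphism. At the origin, $A=0$, $m=m_0$, and $\iota$ is the inclusion.
\item[(c)] For any lattice $\cL\subset\hn^{\ex}\oplus\hK_0^b$ on which the series converge, there is $(z^*,w^*)\in\sigma\cL[[\sigma]]$ such that $m(z^*,w^*)$ is nonsplit.
\end{itemize}
\end{prop}

\begin{proof}
We have $[\fn,\fn]=\fs$, and $\fm$ is an ideal of $\fn$. Take the image of $\hn$ in the endomorphisms of $(\fs/\fm)\otimes\hK_0$, and divide it by its solvable radical, which is a $p$-ideal. By Lemma \ref{lem:toral}, the resulting algebra contains a toral element $\overline y$ and an element $\overline x\neq0$ with $[\overline y,\overline x]=\overline x$. A high $[p]$-power of a lift of $\overline y$ is a lift $y$ for which $\fd=\langle y\rangle$ is a torus. Then $\overline x$ lifts to an $x$ with $[y,x]=x$. This $x$ lies in $\fs\otimes\hK_0$ but not in $\fm\otimes\hK_0$. Let $\alpha$ be the weight of $\fd$ on $x$.

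Consider the scheme $Z$ of pairs $(\phi,x)$, where $\phi:\fd\to\fn$ is a $p$-homomorphism and $x$ has weight $\alpha$ for $\phi$. It is smooth. Indeed, after splitting $\fd$, we have to lift commuting toral elements and a weight vector through an ideal of square zero. If $h$ lifts a toral element, then $h^{[p]}$ is a toral lift. Its eigenspaces are direct summands, so we can continue inside its centralizer, and finally lift the weight vector.

The scheme $Z$ and our point of it are defined over a finitely generated extension $K_2$ of $K_0$ inside $\hK_0$. The field $\hK_0$ has infinite transcendence degree over $K_2$. By the implicit function theorem, we can move the point slightly so that it becomes a generic point of a component of $Z$ over $K_2$, still with $x\notin\fm\otimes\hK_0$. We do so, write $y$ for $\phi(y)$, and put $\fa=\langle x\rangle$. As $x^{[p]}$ has weight zero, $\fa$ has the form $\fa_{m_0}$ with $\ft=\langle m_0\rangle$.

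(a) A $K_0$-linear form vanishing on $x$ vanishes identically on the component. Each $v\in\fn$ defines a vector field on $Z$ through $\ad v$, so the form also vanishes on $[v,x]$. Hence the smallest $K_0$-subspace whose scalar extension contains $x$ is an ideal, and it must be $\fs$. Thus $x=\sum c_\nu b_\nu$, where $(b_\nu)$ is a basis of $\fs$ and the $c_\nu$ are linearly independent over $K_0$. So are the $c_\nu^{p^i}$, because $\hK_0/K_0$ is separable. Moreover,
\[
x^{[p]^i}\equiv\sum_\nu c_\nu^{p^i}b_\nu^{[p]^i}
\]
modulo the span of the $b_\nu^{[p]^j}$ with $j<i$. By induction, a $K_0$-linear form vanishing on $\fa$ kills every $b_\nu^{[p]^i}$. These elements span $\fn$.

(b) Let $\mathcal W$ be the $\hK_0$-scheme defined by $\Psi(A)=0$. By Lemma \ref{lem:formal}, $\pr:\mathcal W\to\hn^{\ex}$ is \'etale at $0$. Let $\widetilde Z\to\mathcal W$ be the scheme of pairs as above in $\fn_A$. It is smooth, by the same argument. Choose analytic coordinates $(z,w)$ centred at $(0,\phi,x)$, with $z=\pr A$, and let $x(z,w)$ be the universal weight vector.

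Near its generic point, $Z$ carries the algebras $\langle x\rangle$ and their maximal tori as vector bundles, with bases consisting of fixed $[p]$-powers of $x$. The same holds for $\langle x(z,w)\rangle$. Indeed, $\fn_A$ becomes $\fn$ after the flat extension $\hK/\hK_0$, and $x(z,w)$ then comes from a point of $Z$. The ring of convergent power series is henselian, so the maximal torus of $\langle x(z,w)\rangle$ is uniquely identified with the constant torus $\ft$. This identification and $x_i\mapsto x(z,w)^{[p]^i}$ define $\iota$ and $m$.

(c) For large $n$, put
\[
\theta_j=\sigma^{p^j}t^{p^j(pn+1)-1},\qquad A^*=\sum_{j\ge0}\theta_j\,y^{[p]^j},\qquad\theta=\sum_{j\ge0}\theta_j .
\]
Since $\partial^{p-1}\theta_0=0$ and $\partial^{p-1}\theta_{j+1}=-\theta_j^p$, we have $\Psi(A^*)=0$ and $(\partial+\theta)^p=0$. The series $u=-(\partial+\theta)^{p-1}(t^{p-1})$ is congruent to $1$ modulo $\sigma$ and satisfies $\partial u=-\theta u$. As $[A^*,x]=\theta x$, the triple $(A^*,\phi,ux)$ is a point of $\widetilde Z$. Its coordinates $(z^*,w^*)$ lie in $\sigma\cL[[\sigma]]$ if $n$ is large. We have $m(z^*,w^*)=u^{p^l}m_0$, so Lemma \ref{lem:nonsplit}(1) applies.
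\end{proof}

\subsection{Global solutions and embedding problems}\label{sec:global}

Let $O\subset K_0$ be the ring of functions regular away from $\infty$.

\begin{thm}\label{thm:global}
Let $\fn$ be a restricted Lie algebra over $K_0$ which, over an algebraic closure, has no nonzero torus as a quotient. Let $\fh\subsetneq\fn$ be a $p$-subalgebra, and let $\mathcal M\subset\fn_K$ be an $O$-submodule which spans $\fn_K$ over $K_0$. Then there is an $A\in\mathcal M\setminus\fh_K$ with $\Psi(A)=0$.
\end{thm}

\begin{proof}
For a Lie algebra $\fg$, let $\fg^\infty$ be the last term of its derived series.

\smallskip
\textit{Case I: $\fn^\infty\subset\fh$.} Choose a $p$-ideal $\fj\supset\fn^\infty$ which is maximal subject to $\fh'=\fh+\fj\ne\fn$. We claim that there is an $x\notin\fh'$ with $x^{[p]}\in\fh'$.

If the solvable algebra $\fn/\fj$ has nonzero centre, then this centre and $\fh'/\fj$ span $\fn/\fj$. So $\fh'$ is a $p$-ideal with commutative quotient. By hypothesis $[p]$ is nilpotent on that quotient, which gives $x$. If the centre is zero, take a nonzero commutative ideal of $\fn/\fj$. The $[p]$-th powers of its elements are central, hence zero. By maximality it is not contained in $\fh'/\fj$, which again gives $x$.

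Write $\langle x\rangle=\fa_m$. Over $K^{p^r}$, the subspace $\Ker\cC^{l-1}$ of $K$ has codimension $(p-1)p^{r-l}$ in $\Ker\cC^l$. The equation $\cC^r(\zeta s)=0$ imposes at most $\dim\ft$ conditions. So for large $r$ there is a $\zeta\in K$ with
\[
\cC^l\zeta=0,\qquad\cC^r(\zeta s)=0,\qquad\cC^{l-1}\zeta\ne0.
\]
By Lemma \ref{lem:xi}, $A=\xi_r(c^{p^r}\zeta)$ satisfies $\Psi(A)=0$, and it lies in $\mathcal M$ for a suitable nonzero $c\in O$. Modulo $\fh'_K$ it is a nonzero multiple of $x$.

\smallskip
\textit{Case II: $\fn^\infty\not\subset\fh$.} Choose a Lie subalgebra $\fs=[\fs,\fs]$ of minimal dimension among those not contained in $\fh$. If $\fs=\fI+\fj$ with proper ideals $\fI$ and $\fj$, then $\fs=\fI^\infty+\fj^\infty\subset\fh$. So $\fs$ has a unique maximal ideal. Replace $\fn$ by the $p$-subalgebra generated by $\fs$, and intersect $\fh$ and $\mathcal M$ with it. We now use the data of Proposition \ref{prop:local}. Fix $(z^*,w^*)$ as in (c), set $w=w^*$ throughout, and omit $w$ from the notation. By (b),
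\begin{equation}\label{eq:add}
\Psi\bigl(A(z)+\iota(z)\xi\bigr)=\iota(z)\Psi(\xi)
\end{equation}
for every $\fa_{m(z)}$-valued function $\xi$.

\smallskip
\textit{Step 1: density.} Let $\Gamma$ be the $O$-span of a basis of $\fn$, and put $\Gamma^+=\bigoplus_{i=0}^{p-1}t^i\Gamma$ and $\Gamma^{\ex}=\bigoplus_{i=0}^{p-2}t^i\Gamma$. After multiplying the basis by a suitable element of $O$, we have $\Gamma^+\subset\mathcal M$ and $\Theta$ has coefficients in $O$.

For every lattice $\cL'\subset\hn^{\ex}$, the sum $\Gamma^{\ex}+\cL'$ has finite codimension over $k$. Moreover,
\begin{equation}\label{eq:dense}
\hn^{\ex}=\Gamma^{\ex}+\fa^{\ex}+\cL'.
\end{equation}
Indeed, a continuous $k$-linear form on $\hn$ is the residue pairing with an $\hn^*$-valued differential. If it kills $\Gamma$, then the differential is defined over $K_0$, by Serre duality. If it also kills $\fa$, then it is zero by (a). So $\Gamma+\fa$ is dense in $\hn$, and (\ref{eq:dense}) follows.

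\smallskip
\textit{Step 2: a formal solution.} Choose $\cL'$ so small that $m(z)$ is defined and nonsplit for all $z\in z^*+\sigma\cL'[[\sigma]]$. On $\fa_{m(z)}$-valued functions put $Jg=t^{p-1}g^{[p]}$. If $\partial^{p-1}\eta=0$, then
\begin{equation}\label{eq:J}
\Psi(\eta+J\eta+\dots+J^n\eta)=(J^n\eta)^{[p]}.
\end{equation}
For $z=\sum z_i\sigma^i$ as above and $\eta=\sum\eta_i\sigma^i\in\sigma\fa^{\ex}[[\sigma]]$, put
\[
\Phi(z,\eta)=A(z)+\iota(z)\sum_{j\ge0}J^j\eta .
\]
The coefficient of $\sigma^i$ in $\pr\Phi$ is $z_i+\eta_i$ plus a function of the earlier coefficients. By (\ref{eq:dense}), we can therefore choose $z^\infty$ and $\eta^\infty$ inductively so that
\[
\pr\Phi(z^\infty,\eta^\infty)\in\sigma\Gamma^{\ex}[[\sigma]].
\]
We can also arrange that $\beta=z^\infty_1+\eta^\infty_1$ does not lie in $\fh_K$. Indeed, $\beta$ may be changed by any element of $\Gamma^{\ex}\cap(\fa^{\ex}+\cL')$. If this space lay in $\fh_K$, then a subspace of finite codimension in $\fa^{\ex}$ would be bounded modulo $\fh\otimes\hK$. This contradicts (a).

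\smallskip
\textit{Step 3: bounding the pole.} Apply Lemma \ref{lem:nonsplit}(2) to $m(z^\infty)$, and select finitely many $v_{r,j}$ which suffice. Let $v(z)$ be the matrix of the corresponding vectors $v_{r,j}(m(z))$ in a basis of $\ft$. Take a power $q$ of $p$ which exceeds all the $p^r$ involved, and put $\sigma=\tau^q$. If $q$ is large, there is a matrix $C$ over $k[[\tau]]((t))$ with $v(z^\infty)C=\sigma^{M_0}$. Fix an integer $M\ge\max(2,qM_0)$.

Let $\cL''\subset\cL'$ be a small lattice with $\cL''\cap\Gamma^{\ex}=0$. By (\ref{eq:dense}) there is a finite dimensional $k$-subspace $W\subset\fa^{\ex}$ with
\[
\hn^{\ex}=\Gamma^{\ex}\oplus W\oplus\cL''.
\]
Let $(\epsilon_i)_{i\ge1}$ consist of a basis of $W$ and a topological $k$-basis of $\cL''$. Let $R$ be the $\tau$-adic completion of $k[\tau,y_1,y_2,\dots]$. Write $\sum y_i^q\epsilon_i=\eta'+z'$ according to the decomposition $W\oplus\cL''$, and put
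\[
z=z^\infty+\sigma^Mz',\qquad\eta=\sum_{i\le M}\eta_i^\infty\sigma^i+\sigma^M\eta'.
\]
Then $A(z)$, $\iota(z)$, $m(z)$ and $\eta$ are Laurent series whose coefficients are $q$-th powers in $R$. So all the roots needed below, computed in the perfect closure of $R$, lie in $R$.

The entries of $v(z)-v(z^\infty)$ lie in $\tau^Mt^eR[[t]]$, where $e$ tends to infinity as $\cL''$ shrinks. We choose $\cL''$ so small that $v(z)C=\sigma^{M_0}(1+tD)$ for a matrix $D$ over $R[[t]]$. The matrix $1+tD$ is invertible.

Take $n\ge l$ with $p^n>M+M_0$. Then $J^n\eta$ is $\ft$-valued and divisible by $\sigma^{p^n}$. Hence
\[
-J^n\eta=\sum c_{r,j}\,v_{r,j}(m(z)),\qquad c_{r,j}\in\sigma^{M+1}R((t)).
\]
Define
\[
\mathbf A=A(z)+\iota(z)\Bigl(\sum_{j=0}^nJ^j\eta+\sum_{r,j}\xi_r\bigl(c_{r,j}^{p^r}t^j\bigr)\Bigr).
\]
By (\ref{eq:add}), (\ref{eq:J}) and Lemma \ref{lem:xi}, we have $\Psi(\mathbf A)=0$. The coordinates of $\mathbf A$ lie in $R((t))$, so $\mathbf A$ has a pole of finite order. Furthermore,
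\begin{equation}\label{eq:cong}
\mathbf A\equiv\Phi(z^\infty,\eta^\infty)+\sigma^M\sum_iy_i^q\epsilon_i\pmod{\sigma^{M+1}}.
\end{equation}
In particular $\mathbf A\equiv\sigma\beta$ modulo $\sigma^2$.

\smallskip
\textit{Step 4: algebraization.} By (\ref{eq:cong}), the $\epsilon_i$-coordinate of $\pr\mathbf A$ has the form $\sigma^M(y_i^q-\tau G_i)$ with $G_i\in R$. For $e\ge1$ put
\[
R_e=R/(\tau^e,\ y_1^q-\tau G_1,\ y_2^q-\tau G_2,\ \dots).
\]
The $y_i^q$ form a regular sequence in $R/\tau R$. So the quotient of $R/\tau^eR$ by finitely many of these relations is flat over $k[\tau]/(\tau^e)$, and hence so is $R_e$. Since $R_e/\tau R_e\ne0$, we have $\tau^{e-1}\ne0$ in $R_e$.

Over $R_e$ we have $\pr\mathbf A\in\Gamma^{\ex}\otimes_kR_e$. Lemma \ref{lem:formal} and the integrality of $\Theta$ then give $\mathbf A\in\Gamma^+\otimes_kR_e$. The order of the pole is bounded independently of $e$. So $\mathbf A\in\Gamma_0\otimes_kR_e$ for a fixed finite dimensional $k$-subspace $\Gamma_0\subset\Gamma^+$ containing $\beta$.

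Let $S\subset\Gamma_0$ be the affine $k$-scheme of finite type defined by $\Psi=0$. Choose a linear form $\lambda$ on $\Gamma_0$ which kills $\Gamma_0\cap\fh_K$ and has $\lambda(\beta)=1$. At the point $\mathbf A\in S(R_e)$, the value of $\lambda$ is $\sigma$ times a unit. As $e$ is arbitrary, $\lambda$ is not nilpotent on $S$. By the Nullstellensatz, some $A\in S(k)$ has $\lambda(A)\ne0$. This $A$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ep}]
Among the pointed $E$-torsors lifting the given $E/N$-torsor, choose $P$ with monodromy group $H$ of maximal order. Suppose that $H\ne E$. Since $HN=E$ and $N$ has height one, $\fh=\Lie(H\cap N)$ is a proper subalgebra of $\fn=\Lie N$.

Let $K=k(U')$, so that $K_0=k(U)$, and let $\infty$ be a boundary point of $U'$. Let $\mathcal M$ consist of those $A$ for which $A\,dt$ is a regular $F^*\fn_P$-valued form on $U'$, vanishing at the base point to the order required in Lemma \ref{lem:mono}(3). As $\X(N)=0$, Theorem \ref{thm:global} applies to the generic fibres of $\fh_P\subset\fn_P$. It gives a dormant form $\omega=A\,dt$. The monodromy group of $P_\omega$ contains $H$ by Lemma \ref{lem:mono}(3), and differs from $H$ by Lemma \ref{lem:mono}(2). This contradicts the choice of $P$.
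\end{proof}

\begin{cor}\label{cor:mixed}
Let $U$ be the complement of $n\ge1$ points in a smooth projective curve of genus $g$. Let $G$ be a finite $k$-group scheme whose identity component has height one and no nontrivial characters. Then $G$ is a quotient of $\pi^N(U)$ if and only if the maximal prime-to-$p$ quotient of $G(k)$ can be generated by $2g+n-1$ elements.
\end{cor}

\begin{proof}
By \cite{ra94,ha94}, the condition says that $G(k)$ is a quotient of $\pi^N(U)$. Since $G=G^0\rtimes G(k)$, Theorem \ref{thm:ep} applies with $N=G^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Necessity was shown in Section \ref{sec:analogue}. For sufficiency, Corollary \ref{cor:positive} leaves only the case $H^1(X,\mu_p)=0$, in which $\X(G)=0$. By Corollary \ref{cor:mixed} for $\A^1_k$, there is a dormant form $A(t)\,dt$, with $A\in\Lie G\otimes k[t]$, whose coefficients generate $\Lie G$ as a restricted Lie algebra. Choose $f\in\cO(X')$ with $df\ne0$. Then $A(f)\,df$ is dormant and takes values in no proper $p$-subalgebra. Hence $G\in\pi_A^{\loc}(X)$.
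\end{proof}

\end{document}
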